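\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}

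\begin{document}

\title{Reconstructing 3-manifolds from derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, orientable $3$-manifold is determined among all
polyhedra by its derived category of sheaves, provided that it fibers
over the circle or has finite fundamental group. Every closed
$3$-manifold has a finite cover which is determined in this way. The
proofs rest on two derived invariants: a canonical quotient of the
fundamental group, and Reidemeister torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If $X$ is a polyhedron, the complexes of sheaves of abelian groups on
$X$ form a stable $\infty$-category $D(X;\Z)$. Together with its tensor
product this category determines $X$, by a theorem of Aoki (see
\cite[Sec.~1]{H2}). Without the tensor product one can still read off
the cohomology of $X$. The points are no longer visible, however, since
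an equivalence need not take skyscraper sheaves to skyscraper sheaves.

Call $X$ \dfn{reconstructible} if every polyhedron $Y$ with
$D(Y;\Z)\simeq D(X;\Z)$ is homeomorphic to $X$. Harr \cite{H2} asks
whether polyhedra are reconstructible, in analogy with the theorem of
Bondal and Orlov in algebraic geometry. He gives reconstruction theorems
for graphs, for surfaces, and for the $3$-sphere. As far as we know,
$S^3$ is the only $3$-manifold treated in the literature. This paper
answers the question for spherical and for fibered $3$-manifolds, and
for all closed $3$-manifolds after passage to a finite cover.

\subsection{Statement of results}
All manifolds are taken to be connected.

\begin{thm}
\label{th:main}
A closed, orientable $3$-manifold is reconstructible if either
\begin{enumerate}[(a)]
\item it fibers over the circle, or
\item its fundamental group is finite.
\end{enumerate}
\end{thm}

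By (b) the derived category sees more than the homotopy type. For
instance, it distinguishes the lens spaces $L(7,1)$ and $L(7,2)$.

\begin{thm}
\label{th:virtual}
Every closed $3$-manifold has a finite cover $M$ such that $M$ and all
of its finite covers are reconstructible.
\end{thm}

Theorems~\ref{th:main}(a) and \ref{th:virtual} come from a single
statement, for which we need a little group theory. Let $p$ be a prime
or zero. A group is \dfn{$p$-perfect} if it has no nonzero homomorphism
to the additive group of the prime field of characteristic $p$. The
$p$-perfect subgroups of a group $G$ generate a largest one, which we
call the \dfn{$p$-radical} $\rad_pG$. It is a normal subgroup, and it is
trivial if $G$ is residually a finite $p$-group.

\begin{thm}
\label{th:general}
Let $M$ be a closed, orientable $3$-manifold such that $\pi_1M$ is
torsion-free and $\rad_p\pi_1M=1$ for some $p$. If $p=2$, assume also
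that $M$ is aspherical. Then $M$ is reconstructible.
\end{thm}

The main step holds in all dimensions, and needs neither manifolds nor
compactness. Put $Q_p(X)=\pi_1X/\rad_p\pi_1X$, and regard
representations of this group as local systems on $X$.

\begin{thm}
\label{th:pi}
Let $X$ and $Y$ be connected polyhedra, let $k$ be an algebraically
closed field of characteristic $p\geq0$, and let
$\Phi\colon D(X;k)\to D(Y;k)$ be a $k$-linear equivalence. Then there is
an isomorphism $\theta\colon Q_p(X)\to Q_p(Y)$, together with
equivalences
\[ \Phi(A\otimes\theta^*L)\simeq\Phi(A)\otimes L \]
for $A\in D(X;k)$ and $L$ any representation of $Q_p(Y)$ over $k$. In
the homotopy category these are natural in $A$ and $L$.
\end{thm}

\begin{cor}
\label{co:aspherical}
Let $X$ be a compact, aspherical polyhedron, and assume that every
nontrivial subgroup of $\pi_1X$ maps onto $\Z$. Then every polyhedron
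$Y$ with $D(Y;\Z)\simeq D(X;\Z)$ is compact and homotopy equivalent to
$X$.
\end{cor}

This applies to tori and nilmanifolds of any dimension.

\subsection{The method}
If $U\subseteq X$ is a small contractible open set, then
$F=\Phi(k_U)$ satisfies $\RHom(F,F)\simeq k$. The sheaf $F$ need not be
constructible, and we have no control over its support. Nevertheless,
the vanishing of $\Ext^1(F,F)$ turns each class in $H^1(Y;k)$ into an
operator on the pullback of $F$ to an abelian cover. The eigenspaces of
this operator exhibit $F$ as a pushforward from that cover. Repeating
this transfinitely, we reach the cover with group $Q_p(Y)$. As $U$
varies, the possible lifts of $F$ assemble into a covering space of $X$,
whose monodromy is $\theta$.

For lens spaces the fundamental group is not enough. There we use
Efimov's continuous $K$-theory \cite{E} to express ratios of
Reidemeister torsions in terms of the category.

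Several of these steps have antecedents. That rigid objects admit
gradings is a familiar principle in algebra and in symplectic topology
\cite{KMV,S}. Lemma~\ref{le:extreme} and its use on the universal cover
come from work on nearby Lagrangians \cite{FSS,Ab}. Abouzaid and Kragh
\cite{AK} distinguish cotangent bundles of lens spaces by torsion, and
Bartels, Efimov and Nikolaus have related simple homotopy theory to
continuous $K$-theory (see \cite{H3} for an account). We recognize
manifolds by means of the Serre functor, as in \cite{H2}.

We do not settle Harr's question for every closed $3$-manifold. For
example, Theorem~\ref{th:pi} says nothing about an aspherical integral
homology sphere, and Example~\ref{ex:sphere} shows that the lifting
argument really does fail for such spaces.

\subsection{Organization of the paper}
Section~\ref{se:lift} contains the lifting theorem, except for a limit
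argument which is postponed to Section~\ref{se:limit}.
Section~\ref{se:pi} deals with the fundamental group and
Section~\ref{se:torsion} with torsion. The theorems on $3$-manifolds are
proved in Section~\ref{se:main}. Appendix~\ref{se:sheaves} collects the
facts about categories of sheaves that are used throughout.
Appendix~\ref{se:linear} shows that an equivalence
$D(X;\Z)\simeq D(Y;\Z)$ is automatically $\Z$-linear, and so yields a
$k$-linear equivalence for every field $k$.

\subsection{Terminology}
A \dfn{polyhedron} is the realization of a locally finite simplicial
complex. A connected one has countable fundamental group. The letter $k$
always denotes an algebraically closed field, of characteristic
$p\geq0$. We write $D(X)=D(X;k)$ for the $\infty$-category of sheaves on
$X$ with values in the unbounded derived category $D(k)$, and call its
objects sheaves. The symbols $\Hom$ and $\End$ refer to the homotopy
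category. For $U$ open, $k_U$ is the constant sheaf on $U$ extended by
zero. A \dfn{local system} is a locally constant sheaf of vector spaces,
of any rank, placed in degree zero.


\section{Exceptional sheaves and covering spaces}
\label{se:lift}

In this section $Y$ is a connected polyhedron. We single out a class of
sheaves which is preserved by all linear equivalences, and show that its
members are pushforwards from the cover with group $Q_p(Y)$.

\subsection{Basic definitions}
For a sheaf $F$, write $F^\N$ for the product of countably many copies
of $F$.

\begin{defn}
A sheaf $F$ is \dfn{finite} if the natural map $F\otimes k^\N\to F^\N$
is an equivalence. It is \dfn{exceptional} if it is finite and
$\RHom(F,F)\simeq k$.
\end{defn}

\begin{lemma}
\label{le:finite}
\mbox{}
\begin{enumerate}[(a)]
\item If an open set $U$ is a union of open simplices of a triangulation
of $Y$, then $k_U$ is finite.
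\item Summands of finite sheaves are finite, and so are their pullbacks
along covering maps.
\item If $F$ is finite and $y\in Y$, then $H^i(F_y)$ is the filtered
union of its finite-dimensional $\End(F)$-submodules.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F=k_U$, each point $y$ has a basis of neighborhoods $W$ with
$\RG(W;F)\simeq F_y$. So $(F^\N)_y\simeq(F_y)^\N\simeq F_y\otimes k^\N$,
which proves (a). Part (b) is clear for summands. If $\pi$ is a covering
map then $\pi^*$ has the left adjoint $\pi_!$, and so preserves
products.

For (c), the images of the maps $H^i(W;F)\to H^i(F_y)$ are submodules
which exhaust $H^i(F_y)$. A sequence $(s_n)$ in $H^i(W;F)$ is an element
of $H^i(W;F^\N)$, whose germ at $y$ lies in $H^i(F_y)\otimes k^\N$. The
germs of the $s_n$ therefore span a finite-dimensional space. So each
image is finite-dimensional.
\end{proof}

\subsection{Lifts}
Let $\pi\colon Y'\to Y$ be a connected, regular cover whose deck group
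$Q$ acts on the left. A \dfn{lift} of $F\in D(Y)$ is a sheaf $F'$ on
$Y'$ with an equivalence $\pi_!F'\simeq F$. Note that $Q$ acts on the
algebra $\End(\pi^*F)$, through the canonical equivalences
$g_*\pi^*F\simeq\pi^*F$.

\begin{lemma}
\label{le:torsor}
Suppose that $F$ is exceptional and has a lift to $Y'$.
\begin{enumerate}[(a)]
\item The set $S(F)$ of primitive idempotents in $\End(\pi^*F)$ is a
$Q$-torsor, and $\End(\pi^*F)=k^{S(F)}$. The corresponding summands give
a decomposition $\pi^*F\simeq\bigoplus_{s\in S(F)}F^s$.
\item The $F^s$ are exceptional, and up to equivalence they are exactly
the lifts of $F$. Here $\pi_!F^s\to F$ is adjoint to the inclusion
$\iota_s\colon F^s\to\pi^*F$.
\item Let $F_1$ be another exceptional sheaf with a lift, and suppose
$\Hom(F,F_1)$ is spanned by a nonzero map $f$. For each $s\in S(F)$
there is a unique $t\in S(F_1)$ such that $\pi^*f\circ\iota_s$ factors
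through $F_1^t$. The assignment $s\mapsto t$ is equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F'$ be any lift. Then $\pi^*F\simeq\bigoplus_{g\in Q}g_*F'$, and
\[ \RHom(F',\pi^*F)\simeq\RHom(F,F)\simeq k. \]
Since $F'\neq0$, this forces $\RHom(F',F')\simeq k$ and
$\RHom(F',\bigoplus_{g\neq1}g_*F')\simeq0$. The same holds for each
translate of $F'$. So $\End(\pi^*F)\cong k^Q$, and its primitive
idempotents are the projections onto the translates. Together with
Lemma~\ref{le:finite}(b), this proves (a) and (b).

For (c), the space $\Hom(F^s,\pi^*F_1)\cong\Hom(F,F_1)$ is the line
spanned by $\pi^*f\circ\iota_s$. The algebra $k^{S(F_1)}$ acts on it
through a $k$-algebra map $\phi\colon k^{S(F_1)}\to k$, and it suffices
to see that $\phi$ is evaluation at a point. As $S(F_1)$ is countable
and $k$ is infinite, there is an injective function
$e\colon S(F_1)\to k$. The function $e-\phi(e)$ is not invertible, so it
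vanishes at exactly one point $t$. It then generates the maximal ideal
of functions vanishing at $t$. Equivariance follows from uniqueness.
\end{proof}

To construct lifts we use the following criterion. For $y\in Y'$ write
$V(y)=H^*(F_{\pi y})$ for the cohomology of the stalk of $\pi^*F$ at
$y$. Thus $V(gy)=V(y)$.

\begin{lemma}
\label{le:criterion}
Suppose $Q$ acts freely on a set $C$, and that we have maps
$G_c\to\pi^*F$ for $c\in C$. Assume that on each stalk these are
injective on cohomology, with images $V_c(y)$ satisfying
\[ V(y)=\bigoplus_{c\in C}V_c(y)\qquad\text{and}\qquad
   V_{gc}(gy)=V_c(y). \]
Then $F$ has a lift to $Y'$.
\end{lemma}

\begin{proof}
Let $C_0\subseteq C$ be a set of orbit representatives, and let
$F'=\bigoplus_{c\in C_0}G_c$. On the cohomology of the stalk at $\pi y$,
the adjoint $\pi_!F'\to F$ is the map
\[ \bigoplus_{g\in Q}\bigoplus_{c\in C_0}V_c(gy)
 =\bigoplus_{g\in Q}\bigoplus_{c\in C_0}V_{g^{-1}c}(y)
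 \longrightarrow V(y). \]
This is an isomorphism because the action is free.
\end{proof}

\begin{prop}
\label{pr:abelian}
Let $h\colon\pi_1Y\to(k,+)$ be a homomorphism. Every exceptional sheaf
$F$ on $Y$ has a lift to the cover $\pi\colon Y'\to Y$ corresponding to
$\ker h$.
\end{prop}

\begin{proof}
The deck group is the subgroup $Q=h(\pi_1Y)$ of $k$. Let $a\in Q$ act on
$k^2$ by $(u,v)\mapsto(u+av,v)$, and let $J=(Y'\times k^2)/Q$ be the
associated local system. It is an extension of $k_Y$ by $k_Y$, so there
is a cofiber sequence
\[ F\longrightarrow F\otimes J\longrightarrow F. \]
Since $\Hom(F,F[1])=0$, the second map has a section. Under the
trivialization $\pi^*J=k_{Y'}^2$, the pullback of this section has the
form $(E,1)$ for some $E\in\End(\pi^*F)$. Let $E_y$ be the induced
operator on $V(y)$. Comparing the trivializations of $J_{\pi y}$ at $y$
and at $ay$ gives
\begin{equation}
\label{eq:shift}
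E_{ay}=E_y+a.
\end{equation}

By Lemma~\ref{le:finite}, $V(y)$ is the direct sum of the generalized
eigenspaces $V_c(y)$ of $E_y$, for $c\in k$. Let $G_c$ be the fiber of
the canonical map
\[ \pi^*F\longrightarrow\colim\bigl(\pi^*F\xrightarrow{E-c}\pi^*F
   \xrightarrow{E-c}\cdots\bigr). \]
On the cohomology of a stalk this map is the projection
$V(y)\to V(y)/V_c(y)$. So $G_c\to\pi^*F$ induces the inclusion of
$V_c(y)$. By \eqref{eq:shift} we have $V_{c+a}(ay)=V_c(y)$, and $Q$ acts
freely on $k$ by translation. Now apply Lemma~\ref{le:criterion}.
\end{proof}

\subsection{The lifting theorem}
To iterate the last result we must be able to pass to limits. The next
proposition is proved in Section~\ref{se:limit}.

\begin{prop}
\label{pr:limit}
Let $N_0\supseteq N_1\supseteq\cdots$ be normal subgroups of $\pi_1Y$.
If an exceptional sheaf has a lift to the cover corresponding to each
$N_n$, then it has a lift to the cover corresponding to $\bigcap_nN_n$.
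\end{prop}

\begin{thm}
\label{th:lift}
Every exceptional sheaf on $Y$ has a lift to the cover $\hat Y$
corresponding to $\rad_p\pi_1Y$.
\end{thm}

\begin{proof}
Define a transfinite series of normal subgroups, starting with
$N_0=\pi_1Y$. Let $N_{\alpha+1}$ be the intersection of the kernels of
all homomorphisms from $N_\alpha$ to the prime field, and take
intersections at limit ordinals. As $\pi_1Y$ is countable, the series
stops at a countable ordinal. Its last term is $p$-perfect and contains
every $p$-perfect subgroup, so it is the $p$-radical.

We show by induction that the sheaf has a lift to the cover $Y_\alpha$
corresponding to $N_\alpha$. The group $N_\alpha/N_{\alpha+1}$ embeds in
a vector space of countable dimension over the prime field, and
therefore in $(k,+)$. A lift to $Y_\alpha$ is exceptional by
Lemma~\ref{le:torsor}, so it lifts further to $Y_{\alpha+1}$ by
Proposition~\ref{pr:abelian}. At a limit ordinal apply
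Proposition~\ref{pr:limit} to a cofinal sequence.
\end{proof}

\begin{example}
\label{ex:sphere}
The radical cannot be omitted. Let $Y$ be a closed $3$-manifold with the
$k$-homology of $S^3$, and let $U$ be the complement of a vertex. Then
$k_U$ is exceptional. For any connected, regular cover $\pi$ we have
$\End(\pi^*k_U)=H^0(\pi^{-1}U;k)=k$. By Lemma~\ref{le:torsor} there is
no lift unless the cover is trivial.
\end{example}


\section{Equivalences and the fundamental group}
\label{se:pi}

We now fix connected polyhedra $X$ and $Y$ and a $k$-linear equivalence
$\Phi\colon D(X)\to D(Y)$. After proving Theorem~\ref{th:pi} we show
that, in the compact case, triviality of the radical is also a derived
invariant.

\subsection{Construction of the isomorphism}
Write $Q=Q_p(Y)$ and $\pi\colon\hat Y\to Y$. Let $\cU$ be the poset of
open stars of vertices in the iterated barycentric subdivisions of $X$.
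This is a basis of contractible open sets. For $U\subseteq U'$ in $\cU$
and any vector spaces $V$ and $V'$ we have
\begin{equation}
\label{eq:discrete}
\RHom(k_U\otimes V,k_{U'}\otimes V')\simeq\Hom_k(V,V').
\end{equation}

Put $F_U=\Phi(k_U)$. These sheaves are exceptional, by
Lemma~\ref{le:finite}(a) and \eqref{eq:discrete}. Theorem~\ref{th:lift}
and Lemma~\ref{le:torsor} give $Q$-torsors $S(U)=S(F_U)$, and a map of
torsors $S(U)\to S(U')$ for each inclusion. These maps are compatible
with composition, by the uniqueness in Lemma~\ref{le:torsor}(c). As
$\cU$ is a basis, the spaces $U\times S(U)$ glue to a principal
$Q$-bundle over $X$. Let $\pi_1X\to Q$ be its monodromy.

Quotients and extensions of $p$-perfect groups are $p$-perfect. So
$\rad_pQ=1$, and the monodromy factors through a homomorphism
$\theta\colon Q_p(X)\to Q$.

\begin{proof}[Proof of Theorem~\ref{th:pi}]
Let $L$ be a representation of $Q$. For this proof write
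$L_Y=(\hat Y\times L)/Q$ for the associated local system. The space of
sections of $\theta^*L$ over $U\in\cU$ is $L(U)=(S(U)\times L)/Q$. We
must compare the functors
\[ \Psi_1(A)=\Phi(A\otimes\theta^*L)\qquad\text{and}\qquad
   \Psi_2(A)=\Phi(A)\otimes L_Y. \]
Their values on $k_U$ are $F_U\otimes L(U)$ and $F_U\otimes L_Y$.

A vector $v\in L$ gives the section $y\mapsto[y,v]$ of $\pi^*L_Y$. For
$s\in S(U)$, the tensor product of this section with $\iota_s$ is a map
$F_U^s\to\pi^*(F_U\otimes L_Y)$. Its adjoint is a map
$F_U\to F_U\otimes L_Y$. Applying $g_*$ shows that $(s,v)$ and $(gs,gv)$
yield the same adjoint, so we obtain
\[ \eta_U\colon F_U\otimes L(U)\longrightarrow F_U\otimes L_Y. \]
Once $s$ is chosen, this is the projection formula
$\pi_!(F_U^s\otimes\pi^*L_Y)\simeq\pi_!F_U^s\otimes L_Y$. Hence it is an
equivalence. In the homotopy category $\eta_U$ is natural in $L$, and it
is natural in $U$ by the definition of $S(U)\to S(U')$.

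The space of natural transformations $\Psi_1|_\cU\to\Psi_2|_\cU$ is a
limit of the mapping spaces from $\Psi_1(k_U)$ to $\Psi_2(k_{U'})$, for
$U\subseteq U'$. These spaces are discrete, by \eqref{eq:discrete} and
the equivalences $\eta_{U'}$. So the $\eta_U$ come from a unique natural
equivalence on $\cU$. By Lemma~\ref{le:basis} it extends uniquely to an
equivalence $\Psi_1\simeq\Psi_2$. The same discreteness holds when
$\Psi_1$ and $\Psi_2$ are formed from two different representations, and
this gives naturality in $L$.

It remains to see that $\theta$ is bijective. The inverse of $\Phi$
gives $\theta'\colon Q\to Q_p(X)$. Using the formula just proved for
both equivalences,
\[ \Phi^{-1}(\theta'^*\theta^*L)\simeq\Phi^{-1}(k_Y)\otimes\theta^*L
   \simeq\Phi^{-1}(L_Y). \]
So $(\theta\theta')^*L\cong L$. Take $L=k[Q]$. This representation is
faithful, so $\theta\theta'$ is injective. Its coinvariants are
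one-dimensional, so $\theta\theta'$ is surjective. By symmetry
$\theta'\theta$ is bijective as well.
\end{proof}

\subsection{Compact polyhedra}
Write $\cH^iA$ for the cohomology sheaves of $A$.

\begin{lemma}
\label{le:extreme}
Let $A$ be a sheaf with $\cH^iA=0$ outside the range $a\leq i\leq b$. If
$\Hom(\cH^bA,\cH^aA)\neq0$, then $\Hom(A,A[a-b])\neq0$.
\end{lemma}

\begin{proof}
A map $f\colon\cH^bA\to\cH^aA$ gives the composite
\[ A\to(\cH^bA)[-b]\to(\cH^aA)[-b]\to A[a-b], \]
which induces $f$ on $\cH^b$.
\end{proof}

\begin{prop}
\label{pr:compact}
Assume that $X$ is compact and $\rad_p\pi_1X=1$.
\begin{enumerate}[(a)]
\item $\rad_p\pi_1Y=1$, so that $\theta$ identifies $\pi_1X$ with
$\pi_1Y=Q$.
\item The universal covers of $X$ and $Y$ have isomorphic cohomology
with coefficients in $k$.
\item The maps $H^n(Q;k)\to H^n(X;k)$ and $H^n(Q;k)\to H^n(Y;k)$ have
the same kernel.
\end{enumerate}
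\end{prop}

\begin{proof}
We first normalize $\Phi$. By Lemma~\ref{le:invariants}, $Y$ is compact.
So $k_Y$ is a compact object, and $A=\Phi^{-1}(k_Y)$ is locally constant
with perfect stalks by (A3). Let $\rho\colon\tilde X\to X$ be the
universal cover. The representation $L=k^Q$ gives the local system
$\rho_*k$ on $X$ and $\pi_*k$ on $Y$. Since
$A\otimes\rho_*k\simeq\rho_*\rho^*A$, Theorem~\ref{th:pi} gives
\begin{equation}
\label{eq:cover}
\RHom(\rho^*A,\rho^*A)\simeq\RHom(A,A\otimes\theta^*L)
\simeq\RHom(k_Y,\pi_*k)\simeq\RG(\hat Y;k).
\end{equation}
The cohomology sheaves of $\rho^*A$ are constant. By
Lemma~\ref{le:extreme} only one of them is nonzero, and it has rank one
because $\hat Y$ is connected. Hence $A\simeq\theta^*\chi[m]$ for a
character $\chi$ of $Q$, and $\Phi(k_X)\otimes\chi[m]\simeq k_Y$.
Replacing $\Phi$ by $\Phi(-)\otimes\chi[m]$, we may assume that
\begin{equation}
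\label{eq:normal}
\Phi(\theta^*L)\simeq L,
\end{equation}
naturally in the representation $L$ of $Q$.

Let $P=\rad_p\pi_1Y$. The local systems on which $P$ acts trivially are
closed under kernels and cokernels. They are also closed under
extensions: on an extension of $L''$ by $L'$ the group $P$ acts through
a homomorphism $P\to\Hom_k(L'',L')$, which must vanish.

Now let $R=k[\pi_1Y]$, and let $\cR$ be the local system on $Y$ given by
the regular representation. By (A3) it is compact as a sheaf of right
$R$-modules. Since $\Phi$ induces an equivalence on $R$-module objects,
$\Phi^{-1}(\cR)$ is locally constant with stalks perfect over $R$. In
particular it is built from finitely many shifts of local systems
$\theta^*L_i$ by extensions. By \eqref{eq:normal}, $\cR$ is built in the
same way from the $L_i$. So $P$ acts trivially on $\cR$, and $P=1$. This
proves (a), and (b) now follows from \eqref{eq:cover}.

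For (c) we may assume $n>0$. A class in $H^n(Q;k)=\Ext^n_Q(k,k)$ is the
Yoneda product of $n$ short exact sequences of representations. Its
image in $\Hom(k_X,k_X[n])$ is the composite of their connecting maps,
and likewise for $Y$. In the triangle associated to
$0\to L'\to L\to L''\to0$ the connecting map is determined by the other
two maps, because $\Hom(L'[1],L'')=0$ \cite[Cor.~1.1.10]{BBD}. So under
\eqref{eq:normal} the functor $\Phi$ carries the image of our class in
$H^n(X;k)$ to its image in $H^n(Y;k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:aspherical}]
The $p$-radical of $\pi_1X$ is trivial for every $p$. By
Proposition~\ref{pr:linear} and Lemma~\ref{le:invariants}, $Y$ is
compact and connected, and Proposition~\ref{pr:compact} applies in every
characteristic. So $\pi_1Y\cong\pi_1X$, and the universal cover of $Y$
is acyclic over every field. It is therefore contractible.
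\end{proof}


\section{Equivalences and Reidemeister torsion}
\label{se:torsion}

In this section $k=\C$. We show that the torsion of an acyclic, locally
constant sheaf is a derived invariant as soon as its class in continuous
$K$-theory vanishes. The properties of $K$-theory that we need are
stated as (A4) in Appendix~\ref{se:sheaves}.

\subsection{Torsion}
Let $X$ be a compact, connected, triangulated polyhedron of Euler
characteristic zero. Let $A$ be locally constant with perfect stalks,
and assume $\RG(X;A)\simeq0$. For a closed simplex $\sigma$ put
$A_\sigma=\RG(\sigma;A)$. The skeletal filtration gives an isomorphism
\begin{equation}
\label{eq:det}
\C=\det\RG(X;A)\cong\bigotimes_\sigma(\det A_\sigma)^{(-1)^{\dim\sigma}}.
\end{equation}
Call $A$ \dfn{unitary} if it is a finite sum of shifts of unitary local
systems. Then $\det A$ has a flat metric, and we let $\tau(X;A)>0$ be
the norm of the image of $1$ under \eqref{eq:det}. This is the absolute
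value of the Reidemeister torsion. It does not depend on the flat
metric, because the Euler characteristic is zero. It is multiplicative
on direct sums, and is inverted by the shift.

\begin{prop}
\label{pr:torsion}
Let $X$ and $Y$ be as above, and let $\Phi\colon D(X)\to D(Y)$ be a
linear equivalence with $\Phi(\C_X)\simeq\C_Y$. Suppose that $A$ and
$\Phi(A)$ are unitary, that $\RG(X;A)\simeq0$, and that $[A]=0$ in
$K_0(D(X))$. Then $\tau(X;A)=\tau(Y;\Phi A)$.
\end{prop}

\begin{proof}
For a dualizable category $\cC$, let $\cK(\cC)$ be the fundamental
groupoid of $\Omega^\infty K(\cC)$. Compact objects of $\cC$ give
objects of $\cK(\cC)$. The determinant identifies $\cK(D(\C))$ with the
groupoid of graded lines \cite[Sec.~4]{D}.

Choose a morphism $\gamma\colon A\to0$ in $\cK(D(X))$. We will see that
$\RG=\RG(X;-)$ is strongly continuous. So it takes $\gamma$ to an
isomorphism $\C=\det\RG(A)\to\C$, that is, to a nonzero number
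$\RG(\gamma)$. As $\RG=\RHom(\C_X,-)$, this number is unchanged when
$(X,A,\gamma)$ is replaced by $(Y,\Phi A,\Phi\gamma)$. It therefore
suffices to prove that $|\RG(\gamma)|=\tau(X;A)$.

Let $\sigma$ be a closed simplex, with interior $\sigma^\circ$, and let
$c_\sigma\colon D(\C)\to D(\sigma)$ be the constant sheaf functor. By
Verdier duality it has the left adjoint
\[ \lambda_\sigma=\RG_c(\sigma^\circ;-)[\dim\sigma]. \]
So $\lambda_\sigma$ is strongly continuous, as are the stalk functors
$x^*$ for $x\in\sigma$. All of these are left inverse to $c_\sigma$, and
$c_\sigma$ induces an equivalence on $K$-theory by (A4). Since
$A|_\sigma\simeq c_\sigma A_\sigma$, we have
$\gamma|_\sigma=c_\sigma(\gamma_\sigma)$ for a unique trivialization
$\gamma_\sigma$ of $\det A_\sigma$. Under the canonical identifications,
\[ \lambda_\sigma(\gamma|_\sigma)=\gamma_\sigma=x^*\gamma
   \qquad\text{for all }x\in\sigma. \]
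Thus the $\gamma_\sigma$ fit together to a flat trivialization of
$\det A$. Give $\det A$ the flat metric for which this trivialization is
isometric.

The skeleta of $X$ filter the functor $\RG$, with quotients
$\bigoplus_{\dim\sigma=d}\lambda_\sigma(-|_\sigma)[-d]$. So every stage
of the filtration, including $\RG$ itself, is strongly continuous. The
stages then form a strongly continuous functor from $D(X)$ to the
compactly generated category $\Fun([n],D(\C))$, where $n=\dim X$.
Additivity in this last category gives a natural isomorphism
\[ \RG(-)\cong\bigotimes_\sigma
   \lambda_\sigma(-|_\sigma)^{(-1)^{\dim\sigma}} \]
of functors from $\cK(D(X))$ to graded lines. At the object $A$ it is
\eqref{eq:det}, up to sign. Naturality for $\gamma$ says that
$\pm\RG(\gamma)$ is the composite of \eqref{eq:det} with the
trivialization given by the $\gamma_\sigma$. Hence
$|\RG(\gamma)|=\tau(X;A)$.
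\end{proof}

For spherical manifolds the condition on $[A]$ is easy to arrange.

\begin{lemma}
\label{le:rank}
Let $M$ be a closed $3$-manifold covered by $S^3$, and let $V$ be a
local system of finite rank $d$. Then $[V]-d[\C_M]$ has finite order in
$K_0(D(M))$.
\end{lemma}

\begin{proof}
Let $Z$ be a simplicial mapping cone of the covering map $S^3\to M$. It
is rationally acyclic, and $\pi_1Z=\pi_1M$. So $V$ extends to $Z$. By
(A4) the vector space $K_0(D(Z))\otimes\Q$ is one-dimensional, and is
therefore detected by the rank at a point. The claim holds on $Z$, and
we restrict it to $M$.
\end{proof}


\section{The main results}
\label{se:main}

We now combine the last two sections with $3$-manifold topology. By
Proposition~\ref{pr:linear} and Lemma~\ref{le:invariants}, a polyhedron
with the same derived category as a closed, orientable $3$-manifold is
again a closed, orientable $3$-manifold. So throughout this section $M$
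and $N$ are two such manifolds, and $\Phi\colon D(M;\Z)\to D(N;\Z)$ is a
$\Z$-linear equivalence.

\subsection{Background}
\label{se:background}
We use the following consequences of geometrization; see \cite{AFW},
especially Chapters 1 and 2. Fundamental groups of closed $3$-manifolds
are residually finite. A closed $3$-manifold with finite fundamental
group is spherical. It is a lens space if the group is cyclic, and
otherwise it is determined by the group. Finally, any isomorphism
between the fundamental groups of closed, orientable, aspherical
$3$-manifolds is induced, up to conjugation, by a homeomorphism.

\subsection{Torsion-free fundamental groups}
Here the group determines the prime summands, and the only further issue
is how they are oriented.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Extend scalars to a field $k$ of characteristic $p$.
Proposition~\ref{pr:compact} gives an isomorphism
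$\theta\colon\pi_1M\to\pi_1N$. Orient both manifolds. As the groups are
torsion-free, each prime summand is either aspherical or
$S^1\times S^2$. By the uniqueness of free product decompositions, $M$
and $N$ have equally many summands $S^1\times S^2$. Moreover, their
aspherical summands can be numbered $M_1,\dots,M_r$ and $N_1,\dots,N_r$
so that $\theta(\pi_1M_i)$ is conjugate to $\pi_1N_i$. Choose
homeomorphisms $M_i\to N_i$ inducing these isomorphisms, and let
$\epsilon_i=\pm1$ be their degrees.

Since $S^1\times S^2$ has an orientation-reversing homeomorphism, it
suffices to show that the $\epsilon_i$ are all equal. If $p=2$ then
$r=1$, so assume $p\neq2$. The classes $[N_i]$ form a basis of
$H_3(\pi_1N;k)$. The fundamental class of $N$ maps to $\sum[N_i]$, and
that of $M$ maps to $\sum\epsilon_i[N_i]$. By
Proposition~\ref{pr:compact}(c) these two vectors have the same
annihilator in $H^3(\pi_1N;k)$. So they are proportional, and the
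$\epsilon_i$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
The group $\pi_1M$ is an extension of $\Z$ by the fundamental group of a
closed, orientable surface. Subgroups of the latter are free or are
again orientable surface groups. So every nontrivial subgroup of
$\pi_1M$ maps onto $\Z$, and Theorem~\ref{th:general} applies with
$p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:virtual}]
Aschenbrenner and Friedl \cite{AF} prove that the fundamental group of a
compact $3$-manifold is virtually residually a finite $p$-group, for all
but finitely many primes $p$. Choose such a $p$ which is odd. The group
of a closed, orientable $3$-manifold is a free product of finitely many
finite and torsion-free groups, so it is also virtually torsion-free.
Hence there is an orientable finite cover whose group is torsion-free
and residually a finite $p$-group. These properties pass to further
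finite covers, and Theorem~\ref{th:general} applies to all of them.
\end{proof}

\subsection{Finite fundamental groups}
From now on $G=\pi_1M$ is finite, and $H=\pi_1N$. Write $\Phi_\C$ for
the complexification of $\Phi$.

\begin{lemma}
\label{le:irreps}
The groups $G$ and $H$ are isomorphic. There is a dimension-preserving
bijection $V\mapsto V'$ between their irreducible complex
representations such that $\Phi_\C(V)\simeq V'[n_V]$, where the integers
$n_V$ all have the same parity.
\end{lemma}

\begin{proof}
By (A3), the Grothendieck group of compact objects in $D(N;\C)$ is free
on the finite-dimensional irreducible representations of $H$, and
similarly for $M$. So $H$ has only finitely many of these. Being
residually finite, it is finite.

For representations $W_1$ and $W_2$ of $H$ we have
\[ \Ext_N^*(W_1,W_2)\cong\Hom_H(W_1,W_2)\otimes H^*(S^3;\C), \]
and likewise on $M$. Therefore a compact object splits into summands,
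one for each irreducible $W$, whose cohomology sheaves are sums of
copies of $W$. If $V$ is irreducible then $\Phi_\C(V)$ has endomorphism
ring $\C$ and no negative self-extensions. So it has just one such
summand, and by Lemma~\ref{le:extreme} it is a shift $V'[n_V]$ of an
irreducible local system. Applying this to $\Phi^{-1}$ shows that
$V\mapsto V'$ is a bijection. Taking ranks in Lemma~\ref{le:rank} gives
\[ (-1)^{n_V}\dim V'=(-1)^{n_1}\dim V\cdot\dim1', \]
where $1$ is the trivial representation. So the parities agree. Some
$V'$ is one-dimensional, so $\dim1'=1$ and dimensions are preserved.

It follows that $|G|=|H|$. The abelianizations are $H^2(M;\Z)$ and
$H^2(N;\Z)$, so they are isomorphic by Lemma~\ref{le:invariants}. Now
the group of a spherical $3$-manifold is the product of a group $\Gamma$
from the following table with a cyclic group of coprime order
\cite{M1}, \cite[Sec.~1.7]{AFW}. Here $n\geq1$, $i\geq2$ and $j\geq1$.
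\[
\begin{array}{c|cccccc}
\Gamma & 1 & Q_{8n} & D_{2^i(2n+1)} & P'_{8\cdot3^j} & P_{48} & P_{120}\\
\hline
\Gamma^{ab} & 1 & (\Z/2)^2 & \Z/2^i & \Z/3^j & \Z/2 & 1\\
|[\Gamma,\Gamma]| & 1 & 2n & 2n+1 & 8 & 24 & 120
\end{array}
\]
The table shows that such a product is determined by its order and its
abelianization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
By Lemma~\ref{le:irreps} and Section~\ref{se:background} we may assume
that $M=L(m,q)$ and $N=L(m,q')$, with $m\geq3$.

We first show that the bijection $\chi\mapsto\chi'$ on characters is
affine. Let $g\in G$ be the standard generator. The formula
\[ t\cdot(z,w)=(e^{2\pi it/m}z,e^{2\pi iqt/m}w) \]
defines an action of $\mathbb R/\Z$ on $M$ whose orbits represent $g$.
Parallel transport around the orbits gives a natural automorphism of
every locally constant sheaf, and on a character $\chi$ it is $\chi(g)$.
Apply this to the sheaf $B=\Phi^{-1}(\Z[H])$, which is locally constant
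by (A3). We get an element $u=\sum u_hh$ of $\End(B)\cong\Z[H]$. It acts
on the summand $\Phi_\C^{-1}(\chi')\simeq\chi[-n_\chi]$ of $B\otimes\C$
by $\chi'(u)$, so $\chi'(u)=\chi(g)$ for all $\chi$. Then
\[ \sum_hu_h^2=\frac1m\sum_\chi|\chi'(u)|^2=1, \]
and therefore $u=\pm h$ for some $h\in H$.

Now compose $\Phi_\C$ with a shift and with tensoring by the inverse of
the character $1'$. After this change $\Phi_\C(\C_M)\simeq\C_N$, every
$n_\chi$ is even, and
\begin{equation}
\label{eq:affine}
\chi'(h)=\chi(g)\qquad\text{for all }\chi.
\end{equation}
In particular $h$ generates $H$. Write the standard generator of $H$ as
$h^a$.

Let $\chi$ and $\psi$ be nontrivial characters of $G$. Both are acyclic.
By Lemma~\ref{le:rank} there is an $n>0$ such that
$A=(\chi\oplus\psi[1])^{\oplus n}$ has class zero in $K_0(D(M;\C))$.
Proposition~\ref{pr:torsion} gives
\[ \frac{\tau(M;\chi)}{\tau(M;\psi)}
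  =\frac{\tau(N;\chi')}{\tau(N;\psi')}. \]
Choose $r$ and $r'$ with $qr\equiv q'r'\equiv1\pmod m$. The classical
computation \cite[Sec.~12]{M2} says that
$\tau(M;\chi)^{\pm1}=|1-\zeta|\,|1-\zeta^r|$, where $\zeta=\chi(g)$ and
the sign depends only on conventions. Using \eqref{eq:affine}, we find a
constant $c>0$ such that
\[ |1-\zeta|\,|1-\zeta^r|=c\,|1-\zeta^a|\,|1-\zeta^{ar'}| \]
for all $m$th roots of unity $\zeta\neq1$. The product over all such
$\zeta$ reads $m^2=c^{m-1}m^2$, so $c=1$.

Franz's independence lemma \cite[Sec.~12]{M2} concerns integers $e_j$,
indexed by $j\in(\Z/m)^\times$, with $e_j=e_{-j}$ and $\sum e_j=0$. It
says that they all vanish if $\prod_j(1-\zeta^j)^{e_j}=1$ for every
$m$th root of unity $\zeta\neq1$. Squaring our identity, we conclude
that the multisets $\{\pm1,\pm r\}$ and $\{\pm a,\pm ar'\}$ agree modulo
$m$. Hence $q'\equiv\pm q^{\pm1}\pmod m$, and the two lens spaces are
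homeomorphic.
\end{proof}


\section{A postponed proof}
\label{se:limit}

It remains to justify the limit step in Theorem~\ref{th:lift}. This
requires computing the stalks of an inverse limit of sheaves, which the
finiteness condition allows us to do.

\begin{proof}[Proof of Proposition~\ref{pr:limit}]
Let $F$ be the sheaf, let $Y_n$ be the cover corresponding to $N_n$, and
let $\pi\colon Y'\to Y$ correspond to $\bigcap_nN_n$. Write $Q$ for the
deck group of $\pi$, and put $G=\pi^*F$. Pulling back the decomposition
of Lemma~\ref{le:torsor} from $Y_n$ gives
\[ G\simeq\bigoplus_{s\in S_n}G_s, \]
where $S_n$ is a torsor for $\pi_1Y/N_n$. Let $e_s\in\End(G)$ be the
projection onto $G_s$.

The pushforward to $Y_n$ of a lift to $Y_{n+1}$ is again a lift. By
Lemma~\ref{le:torsor}(b) and adjunction, for each $t\in S_{n+1}$ the
inclusion $G_t\to G$ factors through a unique $G_s$ with $s\in S_n$.
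This defines $Q$-equivariant maps $S_{n+1}\to S_n$. Let $C=\lim_nS_n$.
An element of $\pi_1Y$ which fixes a point of $C$ lies in every $N_n$,
so $Q$ acts freely on $C$.

Fix $y\in Y'$, and write $V=H^*(G_y)$. For $c=(c_n)\in C$ put
$V_c(y)=\bigcap_ne_{c_n}V$. Then $V_{gc}(gy)=V_c(y)$. By
Lemma~\ref{le:finite}, $V$ is the filtered union of finite-dimensional
$\End(G)$-submodules $W$. The decompositions
$W=\bigoplus_{s\in S_n}e_sW$ refine one another, and so are eventually
constant. It follows that the $V_c(y)$ span $V$. Their sum is direct,
because finitely many points of $C$ are separated in some $S_n$.

Define $G_c$ by the fiber sequence
\[ G_c\longrightarrow\prod_nG_{c_n}
   \xrightarrow{\ 1-\mathrm{shift}\ }\prod_nG_{c_n}, \]
and map it to $G$ through $G_{c_0}$. Since $G$ is finite, the cohomology
of $(G^\N)_y$ is $V\otimes k^\N=\bigcup_WW^\N$. The product
$\prod_nG_{c_n}$ is the summand of $G^\N$ cut out by the idempotents
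$e_{c_n}$. So the cohomology of its stalk is
\[ \bigcup_W\ \prod_ne_{c_n}W. \]
For each $W$ the decreasing sequence $e_{c_n}W$ is eventually constant.
Hence $1-\mathrm{shift}$ is surjective on $\prod_ne_{c_n}W$, with kernel
$\bigcap_ne_{c_n}W$. Taking the union over $W$, we see that $G_c\to G$
induces the inclusion of $V_c(y)$ on the stalk at $y$. Now
Lemma~\ref{le:criterion} provides the lift.
\end{proof}


\appendix

\section{Categories of sheaves}
\label{se:sheaves}

This appendix states the general results about sheaves that we quote,
and derives some consequences which hold for any linear equivalence.

\subsection{Basic facts}
Let $X$ be a polyhedron. For (A1) and (A2) see \cite[Sec.~7.2]{L1} and
\cite{V}. Fact (A3) is \cite[Th.~2.6]{H1} or \cite[Prop.~6.15]{E}, and
(A4) is from \cite{E}.

\begin{enumerate}
\item[(A1)] Equivalences of sheaves on $X$ are detected on stalks. For a
covering map $\pi$, the functor $\pi^*$ has a left adjoint $\pi_!$. It
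satisfies the projection formula, and its stalks are the direct sums
over the fibers.

\item[(A2)] For a commutative ring or ring spectrum $R$, the $R$-linear
category $D(X;R)$ is dualizable. Its colimit-preserving, $R$-linear
endofunctors form the category $D(X\times X;R)$ of kernels. The kernel
$\Delta_*B$ gives the functor $-\otimes B$, and the trace of a kernel
$T$ is $\RG_c(X;\Delta^*T)$.

\item[(A3)] For any ring $R$, an object of $D(X;R)$ is compact if and
only if it is locally constant, with perfect stalks and compact support.

\item[(A4)] A colimit-preserving functor is \dfn{strongly continuous} if
its right adjoint preserves colimits. Algebraic $K$-theory extends to
dualizable stable categories and strongly continuous functors. On a
compactly generated category it is the $K$-theory of the compact
objects. For $X$ compact there is an equivalence of spectra
$K(D(X;\C))\simeq\Gamma(X;K(\C))$, compatible with pullback.
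\end{enumerate}

\subsection{Consequences}
Parts (c) and (d) below are closely related to \cite[Th.~B]{H2}.

\begin{lemma}
\label{le:invariants}
Let $R$ be $\Z$ or a field, and let $\Phi\colon D(X;R)\to D(Y;R)$ be an
$R$-linear equivalence.
\begin{enumerate}[(a)]
\item $H^*(X;R)\cong H^*(Y;R)$. In particular $Y$ is connected if $X$
is.
\item If $X$ is compact and connected, then so is $Y$.
\item $\Phi(A\otimes\omega_X)\simeq\Phi(A)\otimes\omega_Y$, where
$\omega$ denotes the dualizing sheaf.
\item If $R=\Z$ and $X$ is a closed, orientable $3$-manifold, then so is
$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A2) the endomorphisms of the identity functor are $\RG(X;R)$, which
gives (a). In (b), the object $\Phi(R_X)$ is nonzero and compact. By
(A3) its support is open and compact, so it is all of $Y$. For (c),
Verdier duality gives
\[ \RHom(T,\Delta_*\omega_X)\simeq\RHom(\RG_c(X;\Delta^*T),R). \]
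Thus the endofunctor $-\otimes\omega_X$ represents the dual of the
trace. Conjugation by $\Phi$ preserves traces, and (c) follows.

In (d) we have $\omega_X\simeq\Z_X[3]$, so (c) gives
$\omega_Y\simeq\Z_Y[3]$. The stalks of $\omega_Y$ compute local
homology. Hence in a triangulation of $Y$ the link of each $d$-simplex
has the reduced homology of $S^{2-d}$. So the maximal simplices are
tetrahedra, each triangle lies in two of them, and the link of an edge
is a circle. The link of a vertex is then a closed surface with the
homology of $S^2$, and is therefore a sphere. So $Y$ is a manifold. It
is closed by (b), and orientable because $\omega_Y$ is constant.
\end{proof}

\begin{lemma}
\label{le:basis}
Let $\cU$ be a basis of open sets in $X$. Evaluation on the sheaves
$k_U$ is a fully faithful functor from the colimit-preserving,
$k$-linear functors $D(X)\to D(Y)$ to $\Fun(\cU,D(Y))$.
\end{lemma}

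\begin{proof}
The category $\Fun(\cU^{op},D(k))$ is the free presentable $k$-linear
category on $\cU$. So $U\mapsto k_U$ extends to a functor
$\ell\colon\Fun(\cU^{op},D(k))\to D(X)$, whose right adjoint sends $F$
to $U\mapsto\RG(U;F)$. The stalk of $\ell(P)$ at $x$ is
$\colim_{U\ni x}P(U)$. By (A1) the counit is an equivalence. Thus $\ell$
is a localization, and composition with it is fully faithful.
\end{proof}


\section{Linearity of equivalences}
\label{se:linear}

The definition of reconstructibility allows any equivalence of
$\infty$-categories. Such an equivalence preserves mapping spectra, but
for general $\Z$-linear categories it need not respect the linear
structures. For sheaves it always does.

\begin{prop}
\label{pr:linear}
For polyhedra $X$ and $Y$, every equivalence $D(X;\Z)\to D(Y;\Z)$ can be
made $\Z$-linear. It therefore induces a $k$-linear equivalence
$D(X;k)\to D(Y;k)$ for every $k$.
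\end{prop}

\begin{proof}
It suffices to show that $\cC=D(Y;\Z)$ has only one $\Z$-linear
structure. Such a structure is a colimit-preserving monoidal functor
from $D(\Z)$ to the category of colimit-preserving endofunctors of
$\cC$. By \cite[Sec.~4.8.5]{L2} this is the same as a map of
$E_2$-rings $H\Z\to E$, where $E$ is the endomorphism spectrum of the
identity functor.

By (A2) for the sphere spectrum, the colimit-preserving endofunctors of
$\cC$ are the sheaves of $H\Z\wedge H\Z$-modules on $Y\times Y$. The
identity is $\Delta_*\Z$. The ring spectrum $H\Z\wedge H\Z$ is
connective and this sheaf is discrete, so $\pi_iE=0$ for $i>0$. The
connective cover of $E$ is thus the ordinary ring $\pi_0E$. The space of
$E_2$-maps $H\Z\to E$ is then the set of ring homomorphisms
$\Z\to\pi_0E$, which is a point. The last claim follows by tensoring
over $D(\Z)$ with $D(k)$.
\end{proof}


\end{document}
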